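# THE BOUNDARY VALUES OF AN ANALYTIC FUNCTION WHICH VANISHES TO INFINITE ORDER

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We prove the conjecture of Huang, Krantz, Ma and Pan that a function analytic on the upper half-disc, continuous up to the diameter and satisfying $|\Im f|\le C|\Re f|$ there, cannot vanish to infinite order at $0$ unless it vanishes identically. Continuity is not needed, and it is enough that the cluster values on the diameter omit some path tending to $0$ (Theorem A and its corollary). For $f$ in the Hardy class $H^p$, with the inequality holding almost everywhere, the conclusion is true precisely when $C\le\cot\frac{\pi}{2p}$ (Theorem B). We also determine all the plane sets which contain the continuous boundary values of a nonzero function vanishing to infinite order along a normal. For each of these sets such vanishing can occur on a set of Hausdorff dimension 1 (Theorem C).

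## 1. Introduction.

A nonzero analytic function can vanish to infinite order at a boundary point, as $\exp(-(-iz)^{-1/2})$ does at the point $0$ of the boundary of the upper half-plane $\mathbb H$. This paper is concerned with the restrictions on the boundary values which make such behavior impossible. We write

$$\Delta(a,r)=\{z:|z-a|<r\},\quad \Delta(r)=\Delta(0,r),\quad \Delta=\Delta(1),$$
$$\Delta^+(r)=\Delta(r)\cap\mathbb H,\quad \Delta^+=\Delta^+(1),\quad I=(-1,1).$$

A function $f$ on $\Delta^+$ is *flat* at $x\in I$ if $f(x+iy)=O(y^N)$ as $y\to0^+$ for every $N$. This is weaker than *vanishing to infinite order* at $x$, which means that $f(z)=O(|z-x|^N)$ for every $N$. A *cluster value of $f$ on $I$* is a limit of a sequence $f(z_n)$, where $z_n\in\Delta^+$ tends to a point of $I$. An *approach path* is a continuous map $\lambda:(0,1]\to\mathbb C\setminus\{0\}$ such that $\lambda(t)\to0$ as $t\to0$. Our first result is the following.

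**Theorem A.** *Let $f\not\equiv0$ be analytic on $\Delta^+$, and suppose that there is an approach path no point of which is a cluster value of $f$ on $I$. Then there are positive numbers $r,c,N$ such that*

$$|f(z)|\ge c\,(\Im z)^N,\qquad z\in\Delta^+(r).$$

The proof, given in §2, also yields the best exponent $N$ in terms of the valence of $f$ along the path. For continuous $f$ the cluster values on $I$ are just the points of $f(I)$, and we obtain the following.

**Corollary.** *Let $f$ be analytic on $\Delta^+$, continuous on $\Delta^+\cup I$ and flat at $0$. If $f(I)$ omits an approach path, then $f\equiv0$. In particular, this is so if $f(I)$ lies in a Jordan curve, or if for some $C<\infty$*

(1) $$|\Im f(x)|\le C\,|\Re f(x)|,\qquad x\in I.$$

Indeed, every point of a Jordan curve is accessible from its complement, and (1) implies that $f(I)$ omits $\lambda(t)=it$.

Huang, Krantz, Ma and Pan [HKMP] proved that, for $C\le1$, a continuous $f$ which satisfies (1) and vanishes to infinite order at $0$ is identically zero, and they conjectured that this holds for every $C$. When $C\le1$ one has $\Re f^2\ge0$ on $I$, and the result is a local Hopf lemma; see also Baouendi and Rothschild [BR]. For arbitrary $C$, Lakner [L] had treated the case in which $0$ is an isolated zero of $f|_I$. Daghighi and Krantz [DK] obtained a necessary condition for a counterexample. Ninh and Nguyen [NN] proved the conjecture for functions which are $C^\infty$ up to $I$ and whose zeros on $I$ accumulate only at $0$. In their theorem $f(I)$ need only omit a punctured line through $0$, and they asked whether a single ray is enough. The Corollary settles both the conjecture and this question. For earlier work on other restrictions on the boundary values, including curves and totally real manifolds, see [ABR], [Al], [BL] and [HK].

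If (1) is required only almost everywhere, the size of $C$ does matter. For $1\le p<\infty$ let $H^p(\Delta^+)$ be the class of analytic $f$ for which $|f|^p$ has a harmonic majorant on $\Delta^+$, and let $H^\infty(\Delta^+)$ be the class of bounded analytic functions. In §3 we prove

**Theorem B.** *Let $1\le p\le\infty$ and $0\le C<\infty$. The following are equivalent.*

(i) *Every $f\in H^p(\Delta^+)$ which is flat at $0$, and whose nontangential limits satisfy (1) almost everywhere on $I$, is identically zero.*

(ii) $C\le\cot\frac{\pi}{2p}$, *where $\cot 0=\infty$.*

Thus the constant 1 of [HKMP] is the exact threshold for $H^2$, while for bounded functions there is no threshold.

Returning to continuous functions, we can say exactly which sets may take the place of the double sector in (1). By a *curve* we mean a continuous image of $[0,1]$ in $\mathbb C$. A point of a curve $K$ is *buried* in $K$ if it lies on the boundary of no component of $\mathbb C\setminus K$. For $E\subset\mathbb C$ let $\mathcal A(E)$ be the class of functions $f\not\equiv0$, analytic on $\Delta^+$ and continuous on $\Delta^+\cup I$, for which $f(I)\subset E$.

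**Theorem C.** *For an arbitrary set $E\subset\mathbb C$ the following are equivalent.*

(i) *Some $f\in\mathcal A(E)$ is flat at $0$.*

(ii) *$E$ contains a curve in which $0$ is buried.*

(iii) *Some $f\in\mathcal A(E)$ is flat at every point of a compact subset of $I$ of Hausdorff dimension 1.*

For example, (ii) holds if $E$ is the union of $[0,1]$ and circles $|w|=r_n$, however rapidly $r_n$ decreases to $0$. The set in (iii) necessarily has length zero, since $f$ vanishes on it. When the boundary values are unrestricted, infinite order vanishing on sets of dimension 1 is known; see [Hi]. In Theorem C flatness is meant in the sense defined above, and we do not assert that (ii) gives the stronger estimate $O(|z|^N)$ under tangential approach. The theorem is proved in §4. In §5 we apply Theorems A and B to the Hilbert transform, to elliptic differential inequalities and to functions of several variables.

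## 2. Proof of Theorem A.

We use the following theorem of Hayman ([H1], [H2, Chapter 4]). *If $h$ is analytic on $\Delta$ and $h(\Delta)$ contains no circle $|w|=R$ with $R>R_0$, where $R_0>0$, then*

$$|h'(0)|\le4(|h(0)|+R_0).$$

(The circular symmetrization of $h(\Delta)$ lies in $\mathbb C\setminus(-\infty,-R_0]$, whose inner radius at $|h(0)|$ is the right-hand side.) Composing with automorphisms of $\Delta$ gives $(1-|\zeta|^2)|h'(\zeta)|\le4(|h(\zeta)|+R_0)$, and integration along a radius then gives

(2) $$|h(\zeta)|+R_0\le(|h(0)|+R_0)\Big(\frac{1+|\zeta|}{1-|\zeta|}\Big)^2,\qquad\zeta\in\Delta.$$

We shall show that $f$ has constant finite valence along the omitted path, and then apply (2) to a root of $1/f$. The passage to a root comes from Hayman's theory of weakly $p$-valent functions [H1].

We may assume that $f$ is not constant. Let $\lambda$ be the given path and let $w_0=\lambda(1)$. Since $w_0$ is not a cluster value, $1/(f-w_0)$ is bounded on $\Delta^+(\eta)$ for some $\eta\in(0,1)$. This function is not constant, so by the theorems of Fatou and of F. and M. Riesz it has a nontangential limit different from $0$ and $-1/w_0$ at almost every point of $(-\eta,\eta)$. At these points $f$ has a finite nonzero nontangential limit.

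Choose $s\in(0,\eta)$ so that $s$ and $-s$ are both such points and so that $f$ has no zero on the semicircle $\sigma=\mathbb H\cap\partial\Delta(s)$. Since $\sigma$ meets $\mathbb R$ at right angles,

$$\tau=\inf_\sigma|f|>0.$$

After shortening and reparametrizing $\lambda$ we may assume that $|\lambda(t)|<\tau$ for all $t$.

Let $U=\Delta^+(s)$, and let $X$ be the closed set of all finite limits of sequences $f(z_n)$ with $z_n\in U$ tending to a point of $\partial U$. Each point of $X$ either lies in $f(\sigma)$ or is a cluster value of $f$ on $I$. Hence $\lambda$ misses $X$, and so lies in a single component $\Omega$ of $\mathbb C\setminus X$. By the definition of $X$ the map $f:U\cap f^{-1}(\Omega)\to\Omega$ is proper. It therefore assumes every value in $\Omega$ the same finite number $\nu\ge0$ of times, counting multiplicities. In particular,

(3) $$f(z)=\lambda(t)\ \text{ has at most }\nu\text{ solutions in }U,\qquad0<t\le1.$$

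Since $f$ is an open map, any given neighborhood of a zero of $f$ contains a solution of this equation for all small $t$. Thus $f$ has at most $\nu$ zeros in $U$, and we can choose $r\in(0,s/4)$ so that it has none in $\Delta^+(4r)$.

Let $h$ be a branch of $f^{-1/(\nu+1)}$ on $\Delta^+(4r)$ and put $R_0=|\lambda(1)|^{-1/(\nu+1)}$. If $R>R_0$, there is a $t$ with $|\lambda(t)|=R^{-(\nu+1)}$. The equation $w^{-(\nu+1)}=\lambda(t)$ has $\nu+1$ distinct roots on the circle $|w|=R$, and by (3) the function $h$ omits at least one of them. We may therefore apply (2) on each disc $\Delta(x+ir,r)\subset\Delta^+(4r)$, $-r\le x\le r$. This gives

$$|h(x+iy)|\le\Big(R_0+\max_{-r\le t\le r}|h(t+ir)|\Big)\frac{4r^2}{y^2},\qquad|x|\le r,\quad0<y\le r.$$

Hence $|f(z)|\ge c(\Im z)^{2\nu+2}$ on $\Delta^+(r)$. ∎

The exponent $2\nu+2$ cannot be lowered. Indeed, if $2\nu<\alpha<2\nu+2$ and $(\alpha-2\nu)\pi<\varphi<2\pi$, then no point of the ray $\arg w=\varphi$ is a cluster value of $z^\alpha$ on $I$, and each point of this ray near $0$ is assumed exactly $\nu$ times.

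## 3. Proof of Theorem B.

Put $\theta=\arctan C$ and $\kappa=\pi/(\pi-2\theta)\ge1$. Condition (ii) is equivalent to $\kappa\le p$.

Suppose first that $\kappa\le p$, and let $f$ be as in (i). Define

$$v(w)=|w|^\kappa\sin\big(\kappa(\arg w-\theta)\big)\quad\text{for }\theta<\arg w<\pi-\theta,$$

and $v(w)=0$ for all other $w$. (Functions of this kind are familiar from the work of Pichorides [Pi] on conjugate functions.) The function $v$ is continuous and nonnegative on $\mathbb C$, and it is harmonic where it is positive. It is therefore subharmonic. Moreover,

(4) $$|v(w)-v(w')|\le\kappa|w-w'|\,(|w|+|w'|)^{\kappa-1}.$$

Let $\psi$ map $\Delta$ conformally onto $\Delta^+$. It extends conformally across the open arc $A\subset\partial\Delta$ which corresponds to $I$. The function $g=f\circ\psi$ belongs to $H^p(\Delta)\subset H^\kappa(\Delta)$, so $g(t\zeta)\to g(\zeta)$ in $L^\kappa(\partial\Delta)$ as $t\to1^-$. By (4) and Hölder's inequality, $v(g(t\zeta))\to v(g(\zeta))$ in $L^1(\partial\Delta)$. It follows that the subharmonic function $v\circ g$ is majorized by the Poisson integral of its boundary values.

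These boundary values vanish almost everywhere on $A$, so $v\circ g$ has the unrestricted limit $0$ at every point of $A$. Since $v(it)>0$ for $t>0$, no point of the path $\lambda(t)=it$ is a cluster value of $f$ on $I$. Theorem A now shows that $f\equiv0$.

Suppose next that $\kappa>p$. Put $\alpha=1/\kappa=1-2\theta/\pi$, so that $\alpha p<1$, and let

$$f_0(z)=(z+i)^{-2}\exp\big(-(-iz)^{-1/2}\big),$$

with the principal branch of the square root. This function is continuous and nonzero on $\overline{\mathbb H}\setminus\{0\}$. For real $x\ne0$ let $s(x)\in(-\frac\pi2,\frac\pi2]$ be congruent to $\arg f_0(x)$ modulo $\pi$. Let $B$ be an analytic function on $\mathbb H$ whose imaginary part is the Poisson integral of $s$, and set

$$f=f_0e^{-\alpha B},\qquad u=\frac{\Re\, e^{-\alpha pB}}{\cos(\alpha p\pi/2)}.$$

Since $|\Im B|\le\pi/2$, the harmonic function $u$ majorizes $|e^{-\alpha B}|^p$. Therefore

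(5) $$|f(z)|^p\le|z+i|^{-2}\exp\big(-(2|z|)^{-1/2}\big)\,u(z),\qquad z\in\mathbb H.$$

Thus $f\in H^p(\Delta^+)$. Harnack's inequality gives $u(iy)\le u(i)/y$ for $y\le1$, so $f$ is flat at $0$. Finally, for almost every real $x$,

$$\arg f(x)\equiv(1-\alpha)s(x)\pmod\pi,\qquad|(1-\alpha)s(x)|\le\theta.$$

Hence the inequality in (1) holds almost everywhere on $\mathbb R$. Since $f\not\equiv0$, statement (i) fails. ∎

## 4. Proof of Theorem C.

It is clear that (iii) implies (i). We show in §4.1 that (i) implies (ii), and the rest of the section proves that (ii) implies (iii). We first construct a function $F$ which decays rapidly at one boundary point. We then compose $F$ with the Cauchy transform of a measure on a Cantor set. Composition with a self-map of $\mathbb H$ built from a Cauchy integral was used by Gevirtz [G], in a problem on valence, to spread the behavior of one function over a set of dimension 1 while retaining a constraint on the range. In our situation the composition is discontinuous on the Cantor set. We restore continuity by removing small pieces of $\mathbb H$ along arcs on which the values still lie in $E$.

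### 4.1. Topological preliminaries.

A curve $K$ with more than one point is a locally connected continuum, and so has the following classical properties (see [W, Chapters II and VI] and [K, §§50 and 61]).

(K1) Any two points of $K$ can be joined by an arc in $K$. For each $\epsilon>0$ there is a $\delta>0$ such that the arc can be taken of diameter less than $\epsilon$ whenever the points are at distance less than $\delta$.

(K2) For each $\epsilon>0$ only finitely many components of $\mathbb C\setminus K$ have diameter greater than $\epsilon$. Every boundary point of a component is accessible from that component.

(K3) If $K$ separates two points of the sphere, then some Jordan curve in $K$ separates them.

Suppose that $f\in\mathcal A(E)$ is flat at $0$, and let $K=f([-\frac12,\frac12])$. Then $0\in K\subset E$, and $K\neq\{0\}$ since $f\not\equiv0$. If $0$ were not buried in $K$, then by (K2) there would be an approach path missing $K$. The Corollary, applied to $f(z/2)$, would give $f\equiv0$. Thus (i) implies (ii).

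From now on $K\subset E$ is a curve in which $0$ is buried. After a dilation we may assume that $K\subset\Delta$.

**Lemma 1.** *For every $\epsilon>0$ there is a Jordan curve in $K\cap\Delta(\epsilon)$ which has $0$ in its interior.*

**Proof.** No component of $\mathbb C\setminus K$ has $0$ in its closure. By (K2) there is therefore a $\delta\in(0,\epsilon/4)$ such that no component meets both of the circles $|w|=\delta$ and $|w|=\epsilon/2$. Consequently the compact set

$$A=K\cap\{w:\delta\le|w|\le\epsilon/2\}$$

separates $0$ from $\infty$.

Take a fine square grid with $0$ at the center of a square. Consider the closed squares which lie in the component of $\mathbb C\setminus A$ containing $0$. The boundary of their union is a cycle with winding number 1 about $0$, so it contains a closed polygon with nonzero winding number. Every vertex of this polygon is within twice the mesh of $A$. Replace each vertex by a nearest point of $A$, and join consecutive points by small arcs of $K$, using (K1). If the mesh is small enough, the resulting closed path lies in $K\cap\Delta(\epsilon)\setminus\{0\}$ and has the same winding number. Its trace separates $0$ from $\infty$, and we apply (K3) to this trace. ∎

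### 4.2. The function $F$.

**Lemma 2.** *There are a function $F$, analytic on $\mathbb H$ and continuous on $\overline{\mathbb H}$, and crosscuts $\Gamma_1,\Gamma_2,\dots$ of $\mathbb H$ with the following properties.*

(F1) *Each $\Gamma_n$ joins a negative number to a positive number, and $\operatorname{dist}(0,\Gamma_n)\to\infty$.*

(F2) *$F$ maps $\mathbb R$ and every $\Gamma_n$ into $K$, and $F(w)\to0$ as $w\to\infty$ in $\overline{\mathbb H}$.*

(F3) *For some $c>0$ we have $0<|F(w)|\le\exp(-c\,|w|^{-1/2}\,\Im w)$ on $\mathbb H$.*

**Proof.** By Lemma 1 we can choose Jordan curves $J_n\subset K$ surrounding $0$ with

$$\max_{J_{n+1}}|w|<\tfrac12\min_{J_n}|w|.$$

The preimage $L_n$ of $J_n$ under $\zeta\mapsto e^{i\zeta}$ is a simple unbounded arc, invariant under translation by $2\pi$. The $L_n$ lie in disjoint horizontal strips in $\mathbb H$ whose heights increase to $\infty$. By (K1) there is an arc of $K$ joining $J_n$ to $J_{n+1}$. Passing to a subarc, we may assume that it lies between these two curves except for its endpoints. Let $A_n$ be one of its lifts.

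For a positive integer $k_n$, the disjoint arcs $A_n\pm2\pi k_n$ cut out a bounded Jordan domain $Q_n$ from the region between $L_n$ and $L_{n+1}$. This domain has two lateral sides, a bottom side on $L_n$, and a top side on $L_{n+1}$. Let $T_n$ be the top side without its endpoints. We choose the $k_n$ successively, so large that

(a) for $n\ge2$, the arc $\overline{T_{n-1}}$ lies in the interior of the bottom side of $Q_n$;

(b) the sector $|\Re\zeta|\le\Im\zeta$ misses the lateral sides of $Q_n$ and meets $L_{n+1}$ only in points of $T_n$.

Let $G=\bigcup_n(Q_n\cup T_n)$. The boundary of this domain consists of the bottom side of $Q_1$, all the lateral sides, and the subarcs of $L_{n+1}$ which join the lateral sides of $Q_n$ to those of $Q_{n+1}$. Together with $\infty$ these arcs form a Jordan curve on the sphere. The map $e^{i\zeta}$ takes all of them, as well as every $T_n$, into $K$. Since each $Q_n$ is bounded, $\Im\zeta\to\infty$ as $\zeta\to\infty$ in $\overline G$.

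Let $\Phi$ map $\mathbb H$ conformally onto $G$. It extends to a homeomorphism of the closures on the sphere, and we normalize it so that $\Phi(\infty)=\infty$ and $\Phi(0)$ is an interior point of the bottom side of $Q_1$. Then

$$F=e^{i\Phi},\qquad\Gamma_n=\Phi^{-1}(\overline{T_n})$$

satisfy (F1) and (F2).

It remains to estimate $u=-\log|F|=\Im\Phi$, which is positive and continuous on $\overline{\mathbb H}$. Let $b=\max_{L_1}\Im\zeta$. By (b) the sector $S=ib+\{\zeta:|\Re\zeta|<\Im\zeta\}$ misses $\partial G$ and meets $T_1$, so $S\subset G$. Hence

$$k(w)=\Phi^{-1}\big(ib+i(w/i)^{1/2}\big)$$

maps $\mathbb H$ into itself, and the Schwarz–Pick lemma gives $|k(it)|=O(t)$ for $t\ge1$. Also $k(it)\to\infty$ as $t\to\infty$, and $u(k(it))=b+\sqrt t$. Let $P$ be the path from $0$ to $\infty$ made up of the segment $[0,k(i)]$ and the points $k(it)$, $t\ge1$. We have shown that for some $c>0$

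$$u(w)\ge2c\,|w|^{1/2},\qquad w\in P.$$

Let $W$ be a component of $\mathbb H\setminus P$. Its boundary cannot contain both a positive and a negative number, since then a crosscut missing $P$ would separate $0$ from $\infty$. If $\partial W$ contains no negative number, then for every $\epsilon>0$ the harmonic function

$$2c\,\Im\sqrt w-u(w)-\epsilon\,\Re\,(w/i)^{3/4}$$

is nonpositive on $\partial W$ and tends to $-\infty$ at $\infty$. Hence $u\ge2c\,\Im\sqrt w$ on $W$. If $\partial W$ contains no positive number, the same argument gives $u\ge2c\,\Re\sqrt w$ on $W$. Thus, throughout $\mathbb H$,

$$u(w)\ge2c\min\{\Re\sqrt w,\Im\sqrt w\}\ge c\,|w|^{-1/2}\,\Im w,$$

which is (F3). ∎

### 4.3. The Cantor set $Z$ and the function $\rho$.

In §§4.3–4.5 the symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to absolute constants. We put $\ell(t)=\log(e/t)$ for $0<t\le1$.

Let $d_k=2^{-k}(k+1)^{-5}$. Starting from $[0,1]$, replace each closed interval of length $d_k$ by its two end subintervals of length $d_{k+1}$. Let $Z$ be the resulting Cantor set, and let $\mu$ be the probability measure on $Z$ which gives mass $2^{-k}$ to each interval of generation $k$. If $x\in Z$ and $d_{k+1}<t\le d_k$, then $[x-t,x+t]$ contains an interval of generation $k+1$ and meets at most three of generation $k$. Since $k+1\asymp\ell(t)$, we have

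(6) $$\mu([x-t,x+t])\asymp t\,\ell(t)^5,\qquad x\in Z,\quad0<t\le1.$$

By the mass distribution principle, $Z$ has Hausdorff dimension 1. We write $\delta(z)=\operatorname{dist}(z,Z)$ and define

$$\rho(z)=\int\frac{d\mu(t)}{t-z}.$$

This function is analytic off $Z$, and $\Im\rho(z)$ has the same sign as $\Im z$. It is real and strictly increasing on each component of $\mathbb R\setminus Z$. For $x\in Z$ and $0<y\le1$ we have

(7) $$\Im\rho(x+iy)\gtrsim\ell(y)^5,\qquad|\rho(x+iy)|\lesssim\ell(y)^6.$$

The first inequality follows from (6) on restricting the integral to $|t-x|\le y$. For the second, split the integral into this range and the dyadic ranges $2^jy<|t-x|\le2^{j+1}y$. There are $O(\ell(y))$ nonzero terms, and each is $O(\ell(y)^5)$.

Applying (6) at a point of $Z$ nearest to $z$, we also find that

(8) $$\int\frac{d\mu(t)}{|t-z|^2}\gtrsim\frac{\ell(\delta(z))^5}{\delta(z)},\qquad0<\delta(z)\le1.$$

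The left-hand side is $\Im\rho(z)/\Im z$ for $z\in\mathbb H$, and it is $\rho'(z)$ for real $z$.

For real $a$ with $0<\delta(a)\le1$, let $B(a)=\Delta(a,\delta(a)/10)$. If $z\in B(a)$ and $t\in Z$, then $|(t-a)^2/(t-z)^2-1|\le(10/9)^2-1<\frac14$. Therefore

(9) $$|\rho'(z)-\rho'(a)|\le\tfrac14\rho'(a),\qquad z\in B(a).$$

It follows from (8) and (9) that $\rho$ is univalent on $B(a)$ and that, for an absolute constant $c_1>0$,

(10) $$|\rho(z)-\rho(a)|\ge\tfrac34\rho'(a)|z-a|\ \text{ on }B(a),\qquad\rho(B(a))\supset\Delta\big(\rho(a),\,c_1\ell(\delta(a))^5\big).$$

### 4.4. Construction of the domain $D$.

Let $\delta_0\in(0,1)$ be so small that $\Gamma_1\subset\Delta(\ell(\delta_0)^4)$ and $c_1\ell(\delta_0)>1$. One more smallness condition will be imposed in §4.5. Let $\mathcal N$ be the set of real zeros $a$ of $\rho$ with $0<\delta(a)<\delta_0$. Any two of them are separated by a point of $Z$, so

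(11) $$|a-a'|\ge\delta(a)+\delta(a'),\qquad a,a'\in\mathcal N,\quad a\ne a'.$$

In particular the discs $B(a)$, $a\in\mathcal N$, are disjoint, and only finitely many of them have radius greater than any given positive number.

For $a\in\mathcal N$ let $n(a)$ be the largest $n$ for which $\Gamma_n\subset\Delta(\ell(\delta(a))^4)$. It exists by (F1), and $n(a)\to\infty$ as $\delta(a)\to0$. Let $V_n$ be the closure of the bounded component of $\mathbb H\setminus\Gamma_n$. By (10), $V_{n(a)}\subset\rho(B(a))$, and we define

$$W_a=B(a)\cap\rho^{-1}(V_{n(a)}).$$

This is a closed Jordan region in $\overline{\mathbb H}$, bounded by an interval about $a$ and a crosscut of $\mathbb H$. By (8) and (10), there is an absolute constant $c_2$ such that

(12) $$W_a\subset\Delta(a,r_a),\qquad r_a=c_2\,\frac{\delta(a)}{\ell(\delta(a))}.$$

We set

$$D=\mathbb H\setminus\bigcup_{a\in\mathcal N}W_a.$$

Its boundary is obtained from $\mathbb R\cup\{\infty\}$ by replacing the base of each $W_a$ by the corresponding crosscut. The $W_a$ are disjoint and their diameters tend to $0$, so $D$ is a Jordan domain on the sphere. Clearly $Z\subset\partial D$. If $x\in Z$, then $W_a\subset\Delta(a,|a-x|/10)$ for every $a\in\mathcal N$, and hence

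(13) $$\Delta(x+iy,y/2)\subset D,\qquad x\in Z,\quad y>0.$$

**Lemma 3.** *$\rho(z)\to\infty$ as $\delta(z)\to0$ with $z\in\overline D\setminus Z$.*

**Proof.** Suppose that $z_j=x_j+iy_j\in\overline D\setminus Z$, that $\delta_j=\delta(z_j)\to0$, and that $|\rho(z_j)|\le M$. By (8), $y_j/\delta_j\to0$. Thus $\delta(x_j)/\delta_j\to1$, and $z_j\in B(x_j)$ for large $j$. Integrating (9) along $[x_j,z_j]$ gives

$$M\ge\Im\rho(z_j)\ge\tfrac34y_j\rho'(x_j),\qquad|\rho(z_j)-\rho(x_j)|\le\tfrac54y_j\rho'(x_j),$$

so that $|\rho(x_j)|\le3M$. By (10) and (8), for large $j$ there is a zero $a_j$ of $\rho$, necessarily real, with

$$|a_j-x_j|\le4M/\rho'(x_j)=o(\delta_j).$$

Consequently $\delta(a_j)/\delta_j\to1$, and for large $j$ we have $a_j\in\mathcal N$ and $z_j\in B(a_j)$.

Since $n(a_j)\to\infty$, (F1) shows that eventually $\overline{\mathbb H}\cap\Delta(M+1)\subset V_{n(a_j)}$. But then $W_{a_j}$ contains a neighborhood of $z_j$ relative to $\overline{\mathbb H}$, which contradicts $z_j\in\overline D$. ∎

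By Lemma 3 and (F2), the function $F\circ\rho$ becomes continuous on $\overline D$ when it is given the value $0$ on $Z$. At every other finite point of $\partial D$ the value of $\rho$ is real or lies on some $\Gamma_n$. Hence

(14) $$(F\circ\rho)(\partial D)\subset K.$$

### 4.5. The conformal map of $D$ onto $\mathbb H$.

Outside a bounded set $D$ coincides with $\mathbb H$. By the reflection principle there is therefore a conformal map $g$ of $D$ onto $\mathbb H$ with $g(z)=z+O(1/z)$ at $\infty$. It extends to a homeomorphism of the closures.

**Lemma 4.** *If $\delta_0$ is small enough, then for all $x\in Z$ and $y>0$ the hyperbolic distance in $\mathbb H$ between $g(x+iy)$ and $g(x)+iy$ is bounded by an absolute constant. Moreover, $g(Z)$ has Hausdorff dimension 1.*

**Proof.** The function $\Im z-\Im g(z)$ is bounded and harmonic on $D$, vanishes at $\infty$, and equals $\Im z$ on $\partial D$. Since $\sum r_a^2<\infty$, the series $\sum_a r_a^2\,\Im z/|z-a|^2$ defines a nonnegative harmonic function on $\mathbb H$. By (12) its sum is at least $\Im z$ on $\mathbb H\cap\partial D$. The maximum principle gives

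(15) $$0\le\Im z-\Im g(z)\le\Im z\sum_{a\in\mathcal N}\frac{r_a^2}{|z-a|^2},\qquad z\in D.$$

Let $x\in Z$, and let $\mathcal N_m$ consist of the $a\in\mathcal N$ with $2^{-m-1}<\delta(a)\le2^{-m}$. By (11) the points of $\mathcal N_m\cup\{x\}$ are at mutual distances at least $2^{-m-1}$. Hence

$$\sum_{a\in\mathcal N_m}\frac{r_a^2}{(x-a)^2}\lesssim\frac1{(m+1)^2}\sum_{j\ge1}\frac1{j^2}\lesssim\frac1{(m+1)^2}.$$

The set $\mathcal N_m$ is empty unless $2^{-m-1}<\delta_0$. We can therefore fix $\delta_0$ so small that the sum in (15) is at most $\frac12$ whenever $\Re z\in Z$. Then

$$y/2\le\Im g(x+iy)\le y,\qquad x\in Z,\quad y>0.$$

The Schwarz lemma on the disc (13) now gives $|g'(x+iy)|\le4\,\Im g(x+iy)/y\le4$, and so $|g(x+iy)-g(x)|\le4y$. These estimates prove the first assertion.

Let $x,x'$ be distinct points of $Z$ and put $t=|g(x)-g(x')|>0$. The hyperbolic distance between $g(x)+it$ and $g(x')+it$ is an absolute constant. By the first assertion, the distance between $g(x+it)$ and $g(x'+it)$ is bounded. Since $g^{-1}$ maps $\mathbb H$ into itself, the Schwarz–Pick lemma shows that the distance between $x+it$ and $x'+it$ is bounded as well. This means that $|x-x'|\lesssim t$. Thus $Z$ is a Lipschitz image of $g(Z)\subset\mathbb R$, and $g(Z)$ has dimension 1. ∎

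### 4.6. Completion of the proof.

Let

$$f=F\circ\rho\circ g^{-1}.$$

This function is analytic on $\mathbb H$ and continuous on $\overline{\mathbb H}$, and $f(\mathbb R)\subset K$ by (14). By (F3), $-\log|f|$ is a positive harmonic function on $\mathbb H$. By (F3) and (7) there is a $c'>0$ such that

$$-\log|f(g(x+iy))|\ge c'\,\ell(y)^{-3}\,\ell(y)^5=c'\ell(y)^2,\qquad x\in Z,\quad0<y\le1.$$

Lemma 4 and Harnack's inequality now give a $c''>0$ for which

$$|f(\xi+iy)|\le\exp\big(-c''\log^2(e/y)\big),\qquad\xi\in g(Z),\quad0<y\le1.$$

Thus $f$ is flat at every point of the compact set $g(Z)$, which has dimension 1. If $R$ is so large that $g(Z)\subset(-R,R)$, then $f(Rz)$ has the properties required in (iii). ∎

## 5. Applications.

We first state Theorem B as a strong unique continuation property of the Hilbert transform $u\mapsto\tilde u$ on $\mathbb R$.

**Proposition 1.** *Let $1<p<\infty$ and $0\le C\le\cot\frac{\pi}{2p}$. Suppose that $u\in L^p(\mathbb R)$ is real, that $|\tilde u|\le C|u|$ almost everywhere near $0$, and that $\int_{-r}^r|u|^p\,dx=O(r^N)$ as $r\to0$ for every $N$. Then $u=0$ almost everywhere. The statement is false for every larger $C$.*

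**Proof.** The function $u+i\tilde u$ is the boundary function of some $f$ in the usual Hardy space $H^p(\mathbb H)$, and $\log|f|$ is majorized by its Poisson integral. Harmonic measure at $iy$ has density at most $1/(\pi y)$ and gives mass $\frac12$ to $(-y,y)$. Applying Jensen's inequality on this interval and on its complement, we obtain

$$|f(iy)|^p\le\frac2{\pi y}\Big(\int_{-y}^y|f|^p\,dx\Big)^{1/2}\Big(\int_{\mathbb R}|f|^p\,dx\Big)^{1/2}.$$

Hence $f$ is flat at $0$, and Theorem B, applied on a small half-disc, gives $f\equiv0$.

For larger $C$ take the function $f$ constructed in §3, and write $U$ for the positive harmonic function in (5). By the Poisson representation in the half-plane $\Im z>y$ and Harnack's inequality,

$$\int_{\mathbb R}\frac{U(x+iy)}{x^2+(y+1)^2}\,dx\le\frac{\pi\,U((2y+1)i)}{y+1}\le2\pi U(i),\qquad y>0.$$

So (5) shows that $f\in H^p(\mathbb H)$ and, by Fatou's lemma, that $\int_{-r}^r|f|^p\,dx=O(\exp(-(2r)^{-1/2}))$. The real part of the boundary function of $f$ is the required counterexample. ∎

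The assertion of the conjecture remains true for solutions of elliptic differential inequalities.

**Proposition 2.** *Let $f\in W^{1,2}_{\mathrm{loc}}(\Delta^+)$ be continuous on $\Delta^+\cup I$ and satisfy*

$$|f_{\bar z}|\le k|f_z|+M|f|$$

*almost everywhere, for constants $k<1$ and $M$. If $f(I)$ omits an open sector with vertex $0$, and $f$ vanishes to infinite order at $0$, then $f\equiv0$.*

**Proof.** By the representation theorem of Bers and Nirenberg [BN], $f=e^s\,h\circ\chi$, where $s$ is continuous on $\overline{\Delta^+}$, $\chi$ is a quasiconformal homeomorphism of the plane, and $h$ is analytic on $\chi(\Delta^+)$. Let $\psi$ map $\Delta^+$ conformally onto $\chi(\Delta^+)$ and agree with $\chi$ at $-1$, $0$ and $1$. Then $\omega=\chi^{-1}\circ\psi$ is a quasiconformal self-map of $\Delta^+$ which preserves $I$ and fixes $0$. It extends to $\Delta$ by reflection, and so is Hölder continuous near $0$.

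The analytic function $h\circ\psi=(e^{-s}f)\circ\omega$ is therefore flat at $0$. Since $s$ is continuous, its values on a short interval about $0$ omit an open ray from the origin. By the Corollary it vanishes identically. ∎

Finally, the Corollary extends to several variables.

**Proposition 3.** *Let $\Omega\subset\mathbb C^n$ be a domain with $C^1$ boundary near $z_0\in\partial\Omega$. Let $f$ be analytic on $\Omega$ and continuous up to the boundary near $z_0$, and suppose that its boundary values there omit an approach path. If $f(z)=O(|z-z_0|^N)$ for every $N$, then $f\equiv0$.*

**Proof.** Let $v$ be a vector close to the inner unit normal at $z_0$. Near $0$ the set $\{\zeta\in\mathbb C:z_0+\zeta v\in\Omega\}$ is one side of a $C^1$ arc. Choose a small $C^1$ Jordan subdomain of this set which coincides with it near $0$. Map $\Delta^+$ conformally onto this subdomain by a function $\psi$ which fixes $0$ and takes $I$ into the arc. Since $\psi$ is Hölder continuous near $0$ (see [Po, Chapter 3]), the function $f(z_0+\psi v)$ is flat at $0$. It vanishes identically by the Corollary.

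There is an $\epsilon>0$ such that all the segments $\{z_0+tv:0<t<\epsilon\}$ lie in $\Omega$. On each of them $f$ is real analytic and vanishes for small $t$, so it vanishes on the whole segment. These segments cover an open set, and hence $f\equiv0$. ∎

## REFERENCES

[ABR] Alinhac, S., Baouendi, M. S. and Rothschild, L. P., *Unique continuation and regularity at the boundary for holomorphic functions*, Duke Math. J. 61 (1990), 635–653.

[Al] Alexander, H., *Boundary behavior of certain holomorphic maps*, Michigan Math. J. 38 (1991), 117–128.

[BL] Bell, S. and Lempert, L., *A $C^\infty$ Schwarz reflection principle in one and several complex variables*, J. Differential Geom. 32 (1990), 899–915.

[BN] Bers, L. and Nirenberg, L., *On a representation theorem for linear elliptic systems with discontinuous coefficients and its applications*, Convegno Internazionale sulle Equazioni Lineari alle Derivate Parziali (Trieste, 1954), Cremonese, Rome, 1955, 111–140.

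[BR] Baouendi, M. S. and Rothschild, L. P., *A local Hopf lemma and unique continuation for harmonic functions*, Internat. Math. Res. Notices (1993), no. 8, 245–251.

[DK] Daghighi, A. and Krantz, S. G., *A note on a conjecture concerning boundary uniqueness*, arXiv:1407.1763.

[G] Gevirtz, J., *The set of infinite valence values of an analytic function*, arXiv preprint, 2015.

[H1] Hayman, W. K., *Some applications of the transfinite diameter to the theory of functions*, J. Analyse Math. 1 (1951), 155–179.

[H2] Hayman, W. K., *Multivalent Functions*, 2nd ed., Cambridge University Press, Cambridge, 1994.

[Hi] Hirsch, J., *Examples of holomorphic functions vanishing to infinite order at the boundary*, arXiv:1509.03749.

[HK] Huang, X. and Krantz, S. G., *A unique continuation problem for holomorphic mappings*, Comm. Partial Differential Equations 18 (1993), 241–263.

[HKMP] Huang, X., Krantz, S. G., Ma, D. and Pan, Y., *A Hopf lemma for holomorphic functions and applications*, Complex Variables Theory Appl. 26 (1995), 273–276.

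[K] Kuratowski, K., *Topology*, Vol. II, Academic Press, New York, 1968.

[L] Lakner, M., *Finite order vanishing of boundary values of holomorphic mappings*, Proc. Amer. Math. Soc. 112 (1991), 521–527.

[NN] Ninh Van Thu and Nguyen Ngoc Khanh, *A note on uniqueness boundary of holomorphic mappings*, arXiv:1605.01232.

[Pi] Pichorides, S. K., *On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov*, Studia Math. 44 (1972), 165–179.

[Po] Pommerenke, Ch., *Boundary Behaviour of Conformal Maps*, Springer-Verlag, Berlin, 1992.

[W] Whyburn, G. T., *Analytic Topology*, Amer. Math. Soc. Colloquium Publications 28, New York, 1942.
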